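\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{thm*}{Theorem}

\title{Rigidity of the widths of a sphere with curvature at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

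\begin{document}

\begin{abstract}
We consider a Riemannian $n$-sphere with sectional curvature at most $1$ and injectivity radius at least $\pi$. We prove that if, for some $1\le k\le n-1$, its $k$-dimensional Almgren--Pitts width is the volume of the unit $k$-sphere, then it is isometric to the unit $n$-sphere. This applies to every metric with $0<K\le1$ on an even-dimensional sphere. Under the same bounds, a closed minimal $k$-submanifold with the volume of the unit $k$-sphere and with index $j$ lies in a totally geodesic unit $(k+j)$-sphere. The proofs use no regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

On a $2$-sphere with curvature $0\le K\le1$, closed geodesics have length at least $2\pi$ \cite{Po}. By a theorem of E.~Calabi, a simple closed geodesic of length $2\pi$ forces the metric to be round (see \cite{AH}). L.~Mazet and H.~Rosenberg \cite{MR} proved an analogue for minimal $2$-spheres of area $4\pi$ in $3$-manifolds, and asked what holds in higher dimensions. Mazet \cite{Ma} then obtained two results under the sole bound $K\le1$. First, an $n$-manifold that contains a minimal $2$-sphere of area $4\pi$ and index at least $n-2$ has constant curvature. Second, the Simon--Smith width of a $3$-sphere is at least $4\pi$, with equality only for the unit sphere.

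These theorems rest on the Gauss--Bonnet formula, so they concern curves and surfaces. Our aim is to treat every dimension and every codimension. We work with closed connected Riemannian $n$-manifolds $M$ such that
\begin{equation}\label{H}\tag{H}
K\le 1\qquad\text{and}\qquad \inj(M)\ge\pi .
\end{equation}
When $M$ is simply connected, the second condition is automatic if $n$ is even and $0<K\le1$ \cite{Kl}, and also if $\frac14\le K\le1$ \cite{CG,KS}. We write $\S_1^m$ for the unit $m$-sphere and $\omega_m$ for its volume.

Let $\cZ$ be the space of mod $2$ flat $k$-cycles of $M$, with the flat topology. Almgren \cite{Al1} identified $\pi_{n-k}(\cZ,0)$ with $H_n(M;\Z_2)=\Z_2$.

\begin{defn}
A \emph{sweepout} is a continuous map $\Phi:(\S^{n-k},*)\to(\cZ,0)$ that represents the fundamental class of $M$. The \emph{$k$-width} of $M$ is
\[
W_k(M)=\inf_\Phi\ \sup_x\ \MM(\Phi(x)),
\]
where $\MM$ is the mass.
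\end{defn}

Almgren \cite{Al2} proved that $W_k(\S_1^n)=\omega_k$. This is the source of Gromov's waist inequality \cite{Gr}. The lower bound passes to manifolds satisfying \eqref{H} by Rauch's theorem, as in the work of A.~Akopyan and R.~Karasev \cite[Corollary 1.3]{AK}. Our main result settles the equality case.

\begin{thm*}
Let $M$ be a Riemannian $n$-sphere satisfying \eqref{H}, and let $1\le k\le n-1$. Then $W_k(M)\ge\omega_k$, and equality holds if and only if $M$ is isometric to $\S^n_1$.
\end{thm*}

In particular, among metrics with $0<K\le1$ on $\S^{2j}$, the round metric is the unique minimizer of each of the $2j-1$ widths. Widths defined with integer coefficients, or with more regular sweepouts as in \cite{Pi}, are at least $W_k$. So the theorem applies to them too.

The rigidity theorems for widths under an upper curvature bound that we know of in dimension $n\ge3$ concern $\S^3$. One is Mazet's, which needs no bound on the injectivity radius and is therefore not contained in ours. The other is due to Z.~Qin \cite[Theorem B]{Qi}, who treats Perelman's width of families of loops under \eqref{H}. In our setting, neither the bound on the injectivity radius nor the topological assumption can be dropped. The base point matters as well. For $k=1,3,7$, the Hopf fibres of some non-round metrics on $\S^{2k+1}$ satisfying \eqref{H} form an unbased family of constant mass $\omega_k$. For $k\ge n/2$ we prove rigidity for arbitrary families, and these examples show that this range is sharp when $n=3,7,15$.

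The second result is the counterpart of Mazet's theorem on minimal $2$-spheres. It allows any dimension and any index.

\begin{thm*}
Let $M$ satisfy \eqref{H} and let $S$ be a closed immersed minimal $k$-submanifold. Then $S$ has volume at least $\omega_k$. If equality holds and $S$ has index $j$, then $S$ is a great sphere of a totally geodesic submanifold isometric to $\S_1^{k+j}$.
\end{thm*}

The inequality here follows from the method of Cheng, Li and Yau \cite{CLY}, and the new part is the equality case. As a consequence, the two questions of \cite{MR} on minimal hyperspheres have a positive answer in even dimension when $K>0$ (Corollary~\ref{cor:MR}).

The proof of the main theorem is a Morse theory for the mass at the level $\omega_k$. It has three ingredients.

The first is a variant of the pull-tight of Almgren and Pitts. The usual difficulty comes from cycles that have large mass but are close to $0$ in the flat norm. We only use vector fields whose divergence on $(k+1)$-planes has a fixed lower bound. Their backward flows increase filling volumes at a bounded exponential rate, so a small cycle stays small. The gradient of the Green function of $\S_1^k$ is such a field, however close to its pole it is truncated, and it decreases the mass of every nonzero cycle of mass less than $\omega_k$. (Green functions are used for area bounds in a similar way in \cite{Br}.) This reproves Almgren's inequality. It also shows that at the level $\omega_k$ the only obstacles are totally geodesic unit spheres.

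The second ingredient is that the unstable directions of such a sphere integrate to a larger unit sphere. For $k=2$ and maximal index, Mazet obtains this with an ancient mean curvature flow. We use a degree argument instead.

The third ingredient is topological. Two maximal unit spheres share at most one point, but they may well cover $M$, as the Hopf fibres do. (For hypersurfaces of $\S^3$, a covering by stable unit spheres is also the case that has to be excluded in \cite{Qi}.) A double point argument, in the spirit of Haefliger \cite{Ha}, shows that the cohomology class detecting sweepouts is then a sum of cup products. Such a class vanishes on $\S^{n-k}$.

Section~\ref{sec:geom} studies unit spheres in $M$. Section~\ref{sec:def} constructs the deformations of the space of cycles. The theorem on minimal submanifolds (Theorem~\ref{th:min}) is proved in Section~\ref{sec:rig}, and the theorem on widths (Theorem~\ref{th:width}) in Section~\ref{sec:width}. Appendix~\ref{app} recalls the cohomology class of Almgren.

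\section{Geometry of unit spheres}\label{sec:geom}

From now on $M$ satisfies \eqref{H}. Let $r_p=d(p,\cdot)$. On $B_\pi(p)\setminus\{p\}$ we have
\begin{equation}\label{eq:hess}
\Hess r_p\ge\cot r_p\,(g-dr_p^2).
\end{equation}
Suppose that equality holds at $x$ for a nonzero vector orthogonal to $\nabla r_p$. Then, along $[p,x]$, the parallel transport of this vector and the velocity span a plane of curvature $1$.

We set $c(p,x)=c_p(x)=\cos\min(d(p,x),\pi)$ and
\[
L_p(x)=\big(\nabla_pc(p,x),\,c(p,x)\big)\in T_pM\oplus\R .
\]
So $L_p$ sends $\exp_p(r\theta)$ to $(\sin r\,\theta,\cos r)$ for $|\theta|=1$ and $r<\pi$, and sends the rest of $M$ to the south pole $(0,-1)$. By Rauch's theorem, $L_p$ is a $1$-Lipschitz map onto a unit $n$-sphere. Since $M$ is compact we also have $\Hess r_p\le C/r_p$, so $c$ is $C^{1,1}$.

By \eqref{eq:hess}, the restriction $u$ of $c_p$ to a unit speed geodesic satisfies $u''+u\le0$. Hence, on a segment of length less than $\pi$, $u$ lies above the solution of $y''+y=0$ with the same end values. The triangle inequality gives
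\begin{equation}\label{eq:anti}
c_p(x)+c_p(x')\le0\qquad\text{if }d(x,x')=\pi .
\end{equation}

\begin{defn}
A \emph{unit $m$-sphere} ($m\ge1$) is a subset of $M$ that is isometric to $\S_1^m$ for the distance of $M$. It is \emph{maximal} if no other unit sphere contains it.
\end{defn}

Unit spheres are embedded totally geodesic submanifolds. Those of a given dimension form a compact set in the smooth topology. The unit circles are the closed geodesics of length $2\pi$. If there is a unit $n$-sphere, it is all of $M$.

We will recognize unit spheres as follows. Let $F$ be a nonzero subspace of $T_pM$. The map $L_p^{-1}$ sends the unit sphere of $F\oplus\R$, minus the south pole, onto $\exp_p(F\cap B_\pi)$. If this map preserves lengths and extends continuously to the south pole, then its image is a unit sphere. Indeed it is $1$-Lipschitz and has the $1$-Lipschitz left inverse $L_p$.

The first lemma is a form of the lune lemma of Ballmann and Brin \cite{BB}.

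\begin{lem}\label{lem:lune}
Every unit sphere $S$ lies in a unique maximal one $\widehat S$, and two distinct maximal unit spheres share at most one point. If $p,p'\in S$ are antipodal, then $T_p\widehat S$ contains every unit vector $\theta$ with $\exp_p(\pm\pi\theta)=p'$.
\end{lem}

\begin{proof}
Let $d(p,p')=\pi$. The function $c_p+c_{p'}$ is nonpositive, and its zero set $I$ is the union of the minimizing geodesics from $p$ to $p'$. By the concavity property above, $I$ contains every segment of length less than $\pi$ with ends in $I$. Rescaling at $p$, we see that the initial velocities of these geodesics generate a closed convex cone $C$.

Let $F=C\cap(-C)$, and assume $F\ne0$. Take orthonormal $\theta,e\in F$. The Jacobi field $J$ along $\exp_p(t\theta)$ with $J(0)=0$ and $J'(0)=e$ vanishes at $t=\pi$. On $(0,\pi)$ we have $|J|''+|J|\ge0$. So $|J|'\sin t-|J|\cos t$ is nondecreasing, and it tends to $0$ at both ends. Thus $|J|=\sin t$, and $\exp_p(F)$ is a unit sphere. It contains every unit sphere through $p$ and $p'$.

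Two unit spheres with two common points have a common pair of antipodal points, so they lie in a common unit sphere. The lemma follows.
\end{proof}

The next lemma extends an observation made in \cite{Ma} for $2$-spheres, namely that negative eigenvalues are quantized.

\begin{lem}\label{lem:index}
Let $\gamma$ be a unit circle. The negative eigenfields of its index form are the parallel normal fields tangent to $\widehat\gamma$. In particular $\gamma$ has index $\dim\widehat\gamma-1$, and its only possible negative eigenvalue is $-1$.
\end{lem}

\begin{proof}
Let $\cN$ be the span of the negative eigenfields. Let $\cP\subset\cN$ be the space of parallel normal fields $V$ along $\gamma$ such that $V$ and $\gamma'$ span planes of curvature $1$. We may assume $\cN\neq0$. Let $S(\cN)$ and $S(\cP)$ be the spheres of fields with mean square $1$.

Call $q$ a \emph{pole} if $r_q=\pi/2$ on $\gamma$. For a pole, set $w_q=-\nabla r_q$ along $\gamma$. We have $\Hess r_q\ge0$ there and $\Hess r_q(\gamma',\gamma')=0$. So $w_q$ is parallel, and the equality case of \eqref{eq:hess} gives $w_q\in S(\cP)$.

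For small $t>0$ and $V\in S(\cN)$, the curve $\gamma_{t,V}=\exp_\gamma(tV)$ has length less than $2\pi$. Let $x=\gamma_{t,V}(0)$, let $y$ be the point halfway along the curve, and let $q_t(V)$ be the midpoint of $[x,y]$. It depends continuously on $V$. A point $z$ of the curve satisfies $d(z,x)+d(z,y)<\pi$, so $c_z(x)+c_z(y)>0$. By concavity,
\begin{equation}\label{eq:pos}
c\big(q_t(V),\gamma_{t,V}(s)\big)>0\qquad\text{for all }s .
\end{equation}
By \eqref{eq:anti}, every limit of points $q_t(V_t)$ as $t\to0$ is a pole. Hence $\cP\ne0$. For small $t$ we define a continuous map $w_t:S(\cN)\to S(\cP)$ by projecting $\exp_{\gamma(0)}^{-1}q_t(V)$ to $\cP(0)$ and normalizing.

Suppose that $V_t\to V$ in $S(\cP)$ and $q_t(V_t)\to q$ along a sequence $t\to0$. Add \eqref{eq:pos} at $s=0$ and at $s=\pi$, expand in $t$, and use \eqref{eq:anti}. This gives $0<2t\langle w_q,V\rangle+o(t)$, so $\langle w_q,V\rangle\ge0$. Therefore, for small $t$, $w_t(V)\ne-V$ on $S(\cP)$, and $w_t|_{S(\cP)}$ is homotopic to the identity.

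It follows that $S(\cP)$ is not contractible in $S(\cN)$, that is $\cN=\cP$. It also follows that $w_t$ is onto. Letting $t\to0$, every $V\in S(\cP)$ equals $w_q$ for some pole $q$. The path from $\gamma(0)$ to $\gamma(\pi)$ through $q$ has length $\pi$, so it is a geodesic. The same holds for $-V$. By Lemma~\ref{lem:lune}, $V$ is tangent to $\widehat\gamma$. Conversely, the parallel normal fields of $\gamma$ in $\widehat\gamma$ belong to $\cP$.
\end{proof}

The eigenvalues depend continuously on $\gamma$ and avoid $(-1,0)$. So $\dim\widehat\gamma$ is locally constant, and we obtain:

\begin{cor}\label{cor:compact}
For each $m$, the space $\cB_m$ of maximal unit $m$-spheres is compact.
\end{cor}

\begin{lem}\label{lem:Q}
Let $S$ be a unit sphere and $p\in S$. The quadratic form $Q=\int_S(\Hess c_x)_p\,dx$ on $T_pM$ is nonpositive, and its kernel is $T_p\widehat S$.
\end{lem}

\begin{proof}
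We have $\Hess c_x\le-c_x\,g$ and $\int_Sc_x(p)\,dx=0$. So $Q\le0$, with equality on $T_p\widehat S$. Suppose that $Q(e,e)=0$ for a unit vector $e\perp T_p\widehat S$. Let $\gamma:[-\pi,\pi]\to S$ be a great circle with $\gamma(0)=p$, and let $e(s)$ be the parallel transport of $e$. By the equality case of \eqref{eq:hess}, $e(s)$ and $\gamma'(s)$ span a plane of curvature $1$. The field $\cos(s/2)e(s)$ closes up, and its index form is
\[
\int_{-\pi}^\pi\Big(\tfrac14\sin^2\tfrac s2-\cos^2\tfrac s2\Big)ds<0 .
\]
But it is everywhere orthogonal to $\widehat\gamma=\widehat S$. This contradicts Lemma~\ref{lem:index}.
\end{proof}

\section{Deformations of the space of cycles}\label{sec:def}

We fix $1\le k\le n-1$ and write $\omega=\omega_k$.

\subsection{Cycles and varifolds}

Cohomology is \v Cech cohomology with $\Z_2$ coefficients \cite{Sp}. We often use its \emph{continuity}: the cohomology of a decreasing intersection of compact pairs is the direct limit of their cohomologies. A space is \emph{acyclic} if it has the cohomology of a point.

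Cycles of finite mass are rectifiable, and $\cZ^a=\{T\in\cZ\mid\MM(T)\le a\}$ is compact \cite{Fl}. We write $\|T\|$ for the measure of $T$ and $|T|$ for its varifold. For a $k$-varifold $V$, we write $\|V\|$ for its weight, $\MM(V)=\|V\|(M)$, and $\delta V(Y)=\int\Div_PY\,dV(x,P)$.

Let $\cK^a$ be the set of pairs $z=(T,V)$ such that $T\in\cZ$, $\MM(V)\le a$, and
\[
\|\varphi_\#T\|\le\|\varphi_\#V\|\qquad\text{for every diffeomorphism $\varphi$ of $M$.}
\]
We set $\MM(z)=\MM(V)$. By lower semicontinuity of $\|T\|$, $\cK^a$ is a compact metrizable space. Diffeomorphisms act on $\bigcup_a\cK^a$. The fibre of the projection $\cK^a\to\cZ^a$ over $T$ is convex and contains $(T,|T|)$. By the Vietoris--Begle theorem, this projection induces an isomorphism in cohomology.

We write $\cK^a_0$ for the fibre over $0$, and $o=(0,0)$ for the base point. Let $\cS\subset\cK^\omega$ be the set of pairs $(S,|S|)$ where $S$ is a unit $k$-sphere. We identify such a pair with $S$.

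\subsection{Radial vector fields}

\begin{defn}
Let $\cA$ be the convex set of smooth vector fields $Y$ on $M$ such that $\Div_PY\ge-5$ for every tangent $(k+1)$-plane $P$. The \emph{slope} of a $k$-varifold is $\sigma(V)=\sup_{Y\in\cA}\delta V(Y)\in[0,\infty]$.
\end{defn}

For $0<r<\pi$, set
\[
f(r)=\frac1{\sin^{k-1}r}\int_r^\pi\sin^{k-1}t\,dt,\qquad w(r)=1+kf(r)\cot r .
\]
Then $f'=-1-(k-1)f\cot r$. For $r\ge\pi/2$ we have $f(r)\le\pi-r$, and also
\[
k|\cos r|\int_r^\pi\sin^{k-1}t\,dt<k\int_r^\pi\sin^{k-1}t\,|\cos t|\,dt=\sin^kr .
\]
So $w>0$ on $(0,\pi)$. As $r\to0$, we have $kf(r)\cot r\sim\omega/(b_kr^k)$, where $b_k$ is the volume of the unit ball of $\R^k$.

For a plane $P\subset T_xM$ with $0<r_p(x)<\pi$, let $e_p(x,P)$ be the squared length of the component of $\nabla r_p$ normal to $P$.

\begin{lem}\label{lem:green}
For every $k$-varifold $V$, every $p\in M$ and every $0<\rho<\pi/2$,
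\[
kf(\rho)\cot\rho\;\|V\|(B_\rho(p))+\int_{\rho<r_p<\pi}w(r_p)\,e_p\,dV\le\MM(V)+\sigma(V).
\]
\end{lem}

\begin{proof}
Write $r=r_p$ and $e=e_p$. For $Y=F(r)\nabla r$ with $F\ge0$, and for a $j$-plane $P$, \eqref{eq:hess} gives
\[
\Div_PY\ge F'(1-e)+F\cot r\,(j-1+e).
\]
On $[0,\rho]$ take $F=f(\rho)\sin r/\sin\rho$. The right side is then at least $jf(\rho)\cot\rho>0$.

On $[\rho,\pi-2\eps]$ take $F=f$. The right side equals $-1+we$ if $j=k$. If $j=k+1$, it equals $-1+we+f\cot r\ge-2$.

On $[\pi-2\eps,\pi-\eps]$ multiply $f$ by the affine function that goes from $1$ to $0$, and take $F=0$ beyond. Since $f\le2\eps$ there, the right side is at least $-4$ for both values of $j$.

Smoothing the three corners of $F$ gives fields in $\cA$. Choose $\rho$ and $\eps$ so that the three corresponding spheres are $\|V\|$-negligible. The measure of the outer shell tends to $0$ with $\eps$, and the inequality follows. The remaining values of $\rho$ are reached by approximation from below.
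\end{proof}

The lemma has two consequences. First,
\begin{equation}\label{eq:ratio}
\|V\|(B_\rho(p))\le C\,(\MM(V)+\sigma(V))\,\rho^k\qquad\text{for }\rho\le1 .
\end{equation}
Second, if $\|V\|$ has lower $k$-density at least $\vartheta$ at $p$, then
\begin{equation}\label{eq:dens}
\vartheta\omega+\int_{0<r_p<\pi}w(r_p)\,e_p\,dV\le\MM(V)+\sigma(V).
\end{equation}

\subsection{A compactness result}

\begin{prop}\label{prop:PS}
Let $(T_i,V_i)\in\cK^\omega$ with $T_i\ne0$ and $\sigma(V_i)\to0$. Then a subsequence converges to an element of $\cS$.
\end{prop}

\begin{proof}
We may assume that $(T_i,V_i)\to(T,V)$. Call $p$ \emph{regular} for $T_i$ if $T_i$ has density $1$ at $p$ and its blow-ups at $p$ converge to a plane. This holds $\|T_i\|$-almost everywhere. By \eqref{eq:dens},
\begin{equation}\label{eq:excess}
\int w(r_p)\,e_p\,dV_i\le\sigma(V_i)\qquad\text{for every regular point $p$ of $T_i$.}
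\end{equation}

\emph{Step 1: $T\neq0$.} For a $k$-chain $A$ in $\R^n$, let $\theta(A)$ be its flat seminorm in the open unit ball. This is the infimum of $\MM(A_1)+\MM(A_2)$ over the decompositions $A=A_1+\partial A_2$ in that ball. It is continuous under local flat convergence. It takes the same value $\theta_0>0$ on all $k$-planes through $0$.

Choose a regular point $p_i$ of $T_i$. Let $T_{i,\rho}$ be the image of $T_i$ in the chart $\rho^{-1}\exp_{p_i}^{-1}$. For fixed $i$, $\theta(T_{i,\rho})\to\theta_0$ as $\rho\to0$. Suppose that $T=0$. Then, for fixed $\rho$, $\theta(T_{i,\rho})\to0$ as $i\to\infty$. So there are $\rho_i\to0$ with
\begin{equation}\label{eq:scale}
\theta(T_{i,2\rho_i})<\theta_0/2\le\theta(T_{i,\rho_i}).
\end{equation}
By \eqref{eq:ratio}, along a subsequence the pairs $(T_i,V_i)$ rescaled by $\rho_i$ converge locally to a pair $(T',V')$ in $\R^n$. Here $T'$ is a cycle and $\|T'\|\le\|V'\|$. By \eqref{eq:scale}, $T'\ne0$.

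Each $y\in\spt T'\cup\{0\}$ is a limit of rescaled regular points, and $w(r)\ge r^{-k}/C$ near $0$. So \eqref{eq:excess} shows that $y\in x+P$ for $V'$-almost every $(x,P)$. Applying this to a countable dense set of points $y$, we find that $\spt T'\cup\{0\}$ lies in a $k$-plane. By the constancy theorem, $T'$ is a $k$-plane through $0$. Then $\theta(T_{i,2\rho_i})\to\theta_0$, which contradicts \eqref{eq:scale}.

\emph{Step 2: $(T,V)\in\cS$.} Each $p\in\spt T$ is a limit of regular points of the $T_i$. So $e_p=0$ holds $V$-almost everywhere on $\{0<r_p<\pi\}$. Using again a countable dense set of points $p$, we get
\begin{equation}\label{eq:disc}
\spt T\cap B_\pi(x)\subset D:=\exp_x(P\cap B_\pi)\qquad\text{for $V$-almost every }(x,P).
\end{equation}
Since $\|V\|(\spt T)>0$, we can choose such an $(x,P)$ with $x\in\spt T$. By the constancy theorem, $T$ coincides with the disc $D$ in $B_\pi(x)$.

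The map $L_x^{-1}$ parametrizes $D$ by a punctured unit $k$-sphere and does not decrease lengths. Hence
\[
\omega\le\MM(D)\le\MM(T)\le\MM(V)\le\omega .
\]
So this map preserves lengths, $T=D$, and $\|V\|=\|T\|$. The map extends continuously to the south pole. This is automatic if $k\ge2$, and follows from $\partial T=0$ if $k=1$. Thus $T$ is a unit sphere. Finally \eqref{eq:disc} gives $V=|T|$.
\end{proof}

\subsection{The deformation}

In this subsection $M$ is a $\Z_2$-homology sphere. Let $\Fill(T)$ be the least mass of a $(k+1)$-chain with boundary $T$. By the isoperimetric inequality, $\Fill$ is continuous on $\cZ$, and it vanishes only at $0$. We also view it as a function of $z=(T,V)$. If $Y\in\cA$, the flow of $-Y$ at time $t\ge0$ multiplies the mass of a $(k+1)$-chain by at most $e^{5t}$. So it multiplies $\Fill$ by at most $e^{5t}$.

\begin{prop}\label{prop:def}\leavevmode
\begin{enumerate}
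\item Let $a<\omega$ and $\eta>0$. The identity of $\cK^a$ is homotopic, relative to $o$, to a map into $\{\Fill\le\eta\}$.
\item Let $N$ be a neighborhood of $\cS$ in $\cK^\omega$. There is $a<\omega$ such that, for every $\eta>0$, the identity of $\cK^\omega$ is homotopic, relative to $o$, to a map into $N\cup\cK^a\cup\{\Fill\le\eta\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), let $\cK=\cK^a$ and $N=N_1=N_2=\emptyset$. In case (2), let $\cK=\cK^\omega$. We may then assume that $N$ is closed and misses $\cK_0^\omega$. We choose closed neighborhoods $N_1,N_2$ of $\cS$ with $N_1\subset\operatorname{int}N_2$ and $N_2\subset\operatorname{int}N$.

Let $\Omega=\{z\in\cK\mid T\ne0\}\setminus\operatorname{int}N_1$. By Proposition~\ref{prop:PS}, there is $\kappa>0$ such that $\sigma>2\kappa$ on $\Omega$. A partition of unity gives a continuous map $z\mapsto Y_z\in\cA$ on $\Omega$ with $\delta V(Y_z)\ge2\kappa$. On each compact subset of $\Omega$, it takes its values in the convex hull of finitely many fields.

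We next choose a time $t_0$, independently of $\eta$. In case (1), take $t_0>\omega/\kappa$. In case (2), the fields $Y_z$ with $z\in N\setminus\operatorname{int}N_1$ form a bounded subset of a finite-dimensional space. Take $t_0$ so small that no composition of their flows, of total duration at most $t_0$, sends a point of $N_2$ into $\cK\setminus N$.

Given $\eta$, let $\eta'=e^{-5t_0}\eta$. Let $\chi:\cK\to[0,1]$ be continuous, with compact support in $\Omega$, and equal to $1$ outside $N_2\cup\{\Fill<\eta'\}$. Let $h_t(z)$ be the image of $z$ under the flow of $-Y_z$ at time $t\chi(z)$. If $J$ is large and $0\le t\le\tau=t_0/J$, then
\[
\MM(h_t(z))\le\MM(z)-\kappa t\chi(z),\qquad\Fill(h_t(z))\le e^{5t}\Fill(z).
\]
So $(h_\tau)^J$ is homotopic to the identity of $\cK$ relative to $o$.

Consider the first $J$ iterates of a point $z$. If one of them lies in $N_2$, then $(h_\tau)^J(z)\in N$. If one of them satisfies $\Fill<\eta'$, then $\Fill((h_\tau)^J(z))\le\eta$. Otherwise $\chi=1$ at every step, and the mass drops by at least $\kappa t_0$. In case (1) this last alternative is impossible. In case (2) we take $a=\omega-\kappa t_0$.
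\end{proof}

\begin{cor}\label{cor:acyclic}
For $0\le a<\omega$, the spaces $\cK^a$ and $\cZ^a$ are acyclic.
\end{cor}

\begin{proof}
A class in $H^*(\cK^a,o)$ vanishes on the convex set $\cK_0^a$. By continuity it vanishes on $\{\Fill\le\eta\}$ for some $\eta>0$. By Proposition~\ref{prop:def}(1), it is zero.
\end{proof}

Let $\lambda\in H^{n-k}(\cZ^b)$, for any $b$, be Almgren's class (see Appendix~\ref{app}). A based map $\Phi$ of bounded mass is a sweepout exactly when $\Phi^*\lambda\ne0$. So Corollary~\ref{cor:acyclic} gives $W_k(M)\ge\omega$.

We also write $\lambda$ for the pull-back of this class to $\cK^b$. Since $n-k\ge1$, it has a unique lift to the cohomology relative to any compact acyclic subset, for instance $\cZ^a$ or $\cK^a$ with $a<\omega$. These lifts are compatible with restriction, and they are also denoted by $\lambda$.

\section{The rigidity result for minimal submanifolds}\label{sec:rig}

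Here $M$ has arbitrary topology. Let $S\in\cS$ and $m=\dim\widehat S$. We view $\widehat S$ as the unit sphere of a Euclidean space $\xi_S=\alpha_S\oplus\beta_S$, where $S$ is the unit sphere of $\alpha_S$. So $\beta_S$ has dimension $m-k$.

For $v\in\beta_S$, consider the gradient of $\langle v,\cdot\rangle$ on $\widehat S$. We extend it to a vector field $Y^S_v$ on $M$, by parallel transport along normal geodesics and a fixed cutoff. By Corollary~\ref{cor:compact}, $Y^S_v$ is continuous in $S$, and it is linear in $v$. Its time one flow sends $S$ to
\begin{equation}\label{eq:Sv}
S_v=\Big\{\sech|v|\;x+\tanh|v|\,\frac v{|v|}\ \Big|\ x\in S\Big\},\qquad\MM(S_v)=\omega\sech^k|v| .
\end{equation}

The next proposition says that these are the only directions in which the mass can be decreased, even in the flat topology. Its proof uses a center of mass argument that goes back to Hersch \cite{He}.

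\begin{prop}\label{prop:local}
Let $(T_i,V_i)\in\cK^\omega$ converge to $S\in\cS$. Let $v\mapsto Y^i_v$ be linear maps on $\beta_S$ that converge smoothly to $v\mapsto Y^S_v$, and let $F^i_v$ be the time one flow of $Y^i_v$. Then, for every $r>0$ and all large $i$,
\[
\max_{|v|\le r}\MM(F^i_{v\#}V_i)\ge\omega .
\]
\end{prop}

\begin{proof}
Fix $p\in S$. The normal space to $S$ at $p$ splits as $E=\beta_S\oplus\nu$, where $\nu$ is the normal space to $\widehat S$. For small $y\in\nu$, let $L_y$ be the map $L_{\exp_py}$ followed by parallel transport back to $p$. It takes its values in the unit sphere $\S_1^n$ of $T_pM\oplus\R$. The map $L_0$ is isometric on $\widehat S$, and it sends $S$ to the great sphere $S_0$ orthogonal to $E$.

Let $\mu_i(v,y)$ be the image under $L_y$ of the measure $\|F^i_{v\#}V_i\|$. Let $G_i(v,y)$ be the projection to $E$ of $\int x\,d\mu_i(v,y)$. Near $0$, the maps $G_i$ converge uniformly to the projection $G(v,y)$ of $\int_{S_v}L_y$.

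Write this last integral as an integral over $S$. The integrand is uniformly Lipschitz in $(v,y)$, and it is differentiable at $0$ except at the antipode of $p$. So $G$ is differentiable at $0$. We have $G(0)=0$ and
\[
dG_0(v,y)=\omega v+Qy ,
\]
where $Q$ is the symmetric operator of Lemma~\ref{lem:Q}. By that lemma, $dG_0$ is invertible. By degree theory, there are $(v_i,y_i)\to0$ with $G_i(v_i,y_i)=0$.

Set $\mu_i=\mu_i(v_i,y_i)$ and $T_i'=(L_{y_i}\circ F^i_{v_i})_\#T_i$. Then $T_i'\to S_0$ and $\mu_i\to\|S_0\|$. Moreover $\|T'_i\|\le\mu_i$, because $L_y$ is $1$-Lipschitz.

For $b\in E$, let $C_b$ be the time one flow of $\nabla\langle b,\cdot\rangle$ on $\S_1^n$. It is conformal, so
\[
\MM(C_{b\#}T'_i)\le g_i(b):=\int\Big(\cosh|b|+\frac{\sinh|b|}{|b|}\langle b,x\rangle\Big)^{-k}d\mu_i(x).
\]
Fix $R$ with $\sech^kR<1/2$, and let $D=\{b\in E\mid|b|\le R\}$. On $D$, the functions $g_i$ converge in $C^2$ to $\omega\sech^k|b|$. Also $dg_i(0)=0$, by the choice of $(v_i,y_i)$. So, for large $i$, we have $g_i\le\omega/2$ on $\partial D$, and
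\[
g_i\le g_i(0)=\MM(F^i_{v_i\#}V_i)\qquad\text{on }D .
\]

Suppose that $g_i(0)<\omega$ for infinitely many $i$. For these $i$, the formula $\Xi_i(b)=C_{b\#}T_i'$ defines maps $(D,\partial D)\to(\cZ^\omega,\cZ^{\omega/2})$ into the cycles of $\S_1^n$. Each $\Xi_i$ factors through a pair $(\cZ^{a_i},\cZ^{\omega/2})$ with $a_i<\omega$. So $\Xi_i^*\lambda=0$, by Corollary~\ref{cor:acyclic} applied to $\S_1^n$.

On the other hand, the $\Xi_i$ converge uniformly to $\Xi(b)=C_{b\#}S_0$. By continuity, $\Xi_i^*\lambda=\Xi^*\lambda$ for large $i$. But $\Xi$ extends to the standard sweepout of $\S_1^n$, with mass at most $\omega/2$ outside $D$. So $\Xi^*\lambda\ne0$, a contradiction.
\end{proof}

\begin{thm}\label{th:min}
Let $M$ satisfy \eqref{H}, and let $S$ be a closed immersed minimal $k$-submanifold, $1\le k\le n-1$. Then $S$ has volume at least $\omega_k$. If equality holds, then $S$ is a unit sphere and
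\[
\dim\widehat S=k+\operatorname{index}(S).
\]
In particular, if $S$ has volume $\omega_k$ and index at least $n-k$, then $M$ is isometric to $\S_1^n$.
\end{thm}

\begin{proof}
The varifold of $S$ has slope $0$. By \eqref{eq:dens}, the volume of $S$ is at least $\omega$ times the number of preimages of any point. In the equality case, $S$ is therefore embedded. By Proposition~\ref{prop:PS}, applied to a constant sequence, it is a unit sphere.

The restrictions to $S$ of the fields $Y^S_v$ are Jacobi eigenfields with eigenvalue $-k$. So the index is at least $\dim\beta_S$. If it were larger, there would be a negative eigenfield orthogonal to them. Extend it to $M$, with flow $\varphi_t$, and let $F_v$ be the time one flow of $Y^S_v$. The function $(t,v)\mapsto\MM(F_v(\varphi_t(S)))$ has a nondegenerate local maximum at $0$, with value $\omega$. This contradicts Proposition~\ref{prop:local} for $T_i=\varphi_{1/i}(S)$, $V_i=|T_i|$ and small $r$.
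\end{proof}

\begin{cor}\label{cor:MR}
Let $M$ be a closed simply connected manifold of even dimension $n$ with $0<K\le1$. Every closed minimal hypersurface of $M$ has volume at least $\omega_{n-1}$. If equality holds for one of them, then $M$ is isometric to $\S_1^n$.
\end{cor}

\begin{proof}
By \cite{Kl}, $M$ satisfies \eqref{H}. In the equality case the hypersurface is embedded, hence two-sided. It is unstable because the Ricci curvature is positive, so Theorem~\ref{th:min} applies.
\end{proof}

\section{Rigidity of the widths}\label{sec:width}

In Subsections~\ref{ss:fam} to~\ref{ss:rig}, $M$ is a $\Z_2$-homology sphere, and $\mu$ is the generator of $H^n(M)$.

\subsection{Families of maximal spheres}\label{ss:fam}

Fix $1\le m<n$, and let
\[
E=\{(\Sigma,x)\mid\Sigma\in\cB_m,\ x\in\Sigma\}.
\]
The projection $\varpi:E\to\cB_m$ is the unit sphere bundle of a Euclidean vector bundle $\xi$ of rank $m+1$. Let $e:E\to M$ be the evaluation map, and let $\varpi_!$ be integration along the fibres. We set
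\[
q=\varpi_!e^*\mu\in H^{n-m}(\cB_m).
\]
This class counts the spheres of the family that pass through a point. We write $w_j$ for Stiefel--Whitney classes.

\begin{prop}\label{prop:top}
The class $q$ is a multiple of $w_{m+1}(\xi)$. In particular $q=0$ if $2m\ge n$.
\end{prop}

\begin{proof}
By the Gysin sequence, it suffices to show that $\bar q=\varpi^*q$ vanishes. Let
\[
C=\{(\Sigma_1,\Sigma_2,x)\mid x\in\Sigma_1\cap\Sigma_2\}\subset E\times E,\qquad\Delta=\{\Sigma_1=\Sigma_2\}\subset C .
\]
Let $\theta$ be the Thom class of the diagonal of $M\times M$. Its image in $H^n(M\times M)$ is $\mu\otimes1+1\otimes\mu$. We first prove that $\bar q\otimes1$ and $1\otimes\bar q$ have the same restriction to $C$.

For $i=1,2$, let $\tau_i$ be the vector bundle over $C$ whose fibre is the tangent space to $\Sigma_i$ at the antipode of $x$ in $\Sigma_i$. Let $s_i:\tau_i\to M$ be the inverse stereographic projection, which maps each fibre onto $\Sigma_i\setminus\{x\}$. Define $f_i:\tau_i\to M\times M$ by
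\[
f_1(y)=(s_1(y),s_2(0)),\qquad f_2(y)=(s_1(0),s_2(y)).
\]
By Lemma~\ref{lem:lune}, $\Sigma_1\cap\Sigma_2=\{x\}$ away from $\Delta$. So the preimage of the diagonal under $f_i$ is the zero section over $\Delta$. Through the Thom isomorphism, $f_i^*\theta$ defines a class $\rho_i\in H^{n-m}(C,C\setminus\Delta)$.

Over a neighborhood of $\Delta$, choose a bundle isomorphism $I:\tau_1\to\tau_2$ that is the identity over $\Delta$. Consider the homotopy
\[
y\longmapsto\big(s_1(\cos t\;y),\ s_2(-\sin t\;Iy)\big),\qquad0\le t\le\pi/2,
\]
from $f_1$ to $f_2\circ(-I)$. At each time, the preimage of the diagonal is again the zero section over $\Delta$. By excision, $\rho_1=\rho_2$.

The map $f_1$ extends to the bundle over $C$ with fibre $\Sigma_1$. The image of $\rho_1$ in $H^{n-m}(C)$ is thus the integral of $f_1^*(\mu\otimes1+1\otimes\mu)$ along the fibres of this bundle. The second term comes from the base and contributes nothing. The first gives the restriction of $\bar q\otimes1$. In the same way, $\rho_2$ gives the restriction of $1\otimes\bar q$. This proves the claim.

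So $\bar q\otimes1+1\otimes\bar q$ vanishes on $C$, and by continuity on a neighborhood of $C$. The class $(e\times e)^*\theta$ vanishes outside $C$. Hence
\[
(\bar q\otimes1+1\otimes\bar q)\,(e^*\mu\otimes1+1\otimes e^*\mu)=0\qquad\text{in }H^*(E\times E).
\]
Since $0<m<n$, the K\"unneth component of bidegree $(n-m,n)$ of this product is $\bar q\otimes e^*\mu$. So either $\bar q=0$ or $e^*\mu=0$. In the second case $q=0$.
\end{proof}

\subsection{The cycles of mass at most $\omega$}

\begin{prop}\label{prop:product}
Assume that $M$ is not isometric to $\S_1^n$. Then, in $H^*(\cZ^\omega,0)$,
\begin{equation}\label{eq:product}
\lambda=\sum_{k\le m<n/2}u_m\,v_m\qquad\text{with }\deg u_m=m-k,\quad\deg v_m=n-m .
\end{equation}
\end{prop}

\begin{proof}
It is enough to prove \eqref{eq:product} in $H^*(\cK^\omega,o)$. By Corollary~\ref{cor:compact}, $\cS$ is the disjoint union of the compact sets $\cS_m=\{S\mid\dim\widehat S=m\}$. Since $M$ is not round, only the values $k\le m<n$ occur.

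\emph{Step 1: a neighborhood of $\cS$.} The vector bundle $\beta$ over $\cS$ and the fields $Y^S_v$ extend continuously to a closed neighborhood $N=\bigsqcup N_m$ of $\cS$ in $\cK^\omega$, disjoint from $\cK_0^\omega$. To see this, embed $\beta$ in a trivial bundle and apply Dugundji's extension theorem. For $z\in N$ and $v\in\beta_z$, let $\Theta(z,v)$ be the image of $z$ under the time one flow of the corresponding field. Set $A_z(v)=\MM(\Theta(z,v))$.

If $z\in\cS$, then $A_z(v)=\omega\sech^k|v|$. Fix $r>0$ such that this function has negative definite Hessian for $|v|\le r$. Let $D\beta$ and $S\beta$ be the disc and sphere bundles of radius $r$. After shrinking $N$, there is $a_0<\omega$ such that, for all $z\in N$:
\begin{itemize}
\item $A_z$ is concave and at most $2\omega$ on $D\beta_z$;
\item $A_z\le a_0$ on $S\beta_z$;
\item $\max_{D\beta_z}A_z\ge\omega$.
\end{itemize}
The first two properties hold by continuity, and the third by Proposition~\ref{prop:local}. Concave families of this kind were used by Marques and Neves \cite{MN}.

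Let $s(z)=-\nabla A_z(0)\in\beta_z$. If $\MM(z)<\omega$, then $0$ is not a maximum of $A_z$, so $s(z)\ne0$. In that case $A_z$ decreases along the radius of $D\beta_z$ directed by $s(z)$.

\emph{Step 2: the class $\Theta^*\lambda$.} We have a map $\Theta:(D\beta,S\beta)\to(\cK^{2\omega},\cK^{a_0})$. Let $U$ be the Thom class of $\beta$. Over $N_m$ we can write $\Theta^*\lambda=U\,q_m$ with $q_m\in H^{n-m}(N_m)$.

Over $\cS_m$, the cycle of $\Theta(S,v)$ is $S_v$, which has mass at most $a_0$ for all $|v|\ge r$. So, by Lemma~\ref{lem:fibre} in the appendix, the restriction of $q_m$ to $\cS_m$ is the pull-back of $q\in H^{n-m}(\cB_m)$. On $\cS_m$ we have $w_{m+1}(\xi)=w_{k+1}(\alpha)\,w_{m-k}(\beta)$. By Proposition~\ref{prop:top} and continuity, we can shrink $N$ so that
\[
q_m=w_{m-k}(\beta)\,y_m\quad\text{on }N_m,\qquad\text{with }y_m=0\text{ if }2m\ge n .
\]
Since $U^2=U\,w_{m-k}(\beta)$, we get
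\begin{equation}\label{eq:square}
\Theta^*\lambda=U\cdot(U\,y_m)\qquad\text{over }N_m .
\end{equation}
When $m=k$, we have $S\beta=\emptyset$ and $U=w_0(\beta)=1$.

\emph{Step 3: the class $\lambda$ on $N$.} Let $a\in[a_0,\omega)$ be as in Proposition~\ref{prop:def}(2) for this $N$, and let $N^-=N\cap\cK^a$. The section $s$ does not vanish on the compact set $N^-$. So there is a section $\zeta$ of $D\beta$ over $N$ that equals $rs/|s|$ on $N^-$. (The set $N_k\cap N^-$ is empty.)

By Step 1, $z\mapsto\Theta(z,t\zeta(z))$, $0\le t\le1$, is a homotopy of maps $(N,N^-)\to(\cK^{2\omega},\cK^a)$. It goes from the inclusion to $\Theta\circ\zeta$. Let $u_m$ and $v_m$ be the classes in $H^*(N,N^-)$ that equal $\zeta^*U$ and $\zeta^*(Uy_m)$ on $N_m$, and vanish on the rest of $N$. By \eqref{eq:square}, the relation \eqref{eq:product} holds in $H^*(N,N^-)$.

\emph{Step 4: the class $\lambda$ on $\cK^\omega$.} The set $X_0=\cK^a\cup\cK_0^\omega$ is acyclic, because $\cK^a$, $\cK_0^\omega$ and their intersection $\cK_0^a$ are acyclic. So $\lambda$ lifts to $H^{n-k}(\cK^{2\omega},X_0)$. Let $X=N\cup X_0$. By excision, $H^*(X,X_0)=H^*(N,N^-)$. Hence \eqref{eq:product} holds in $H^*(X,X_0)$, and therefore in $H^*(X,o)$.

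By continuity, the classes $u_m$, $v_m$ and the relation extend to the subset $X\cup\{\Fill\le\eta\}$ of $\cK^\omega$, for some $\eta>0$. Pulling back by the map of Proposition~\ref{prop:def}(2), we obtain \eqref{eq:product} in $H^*(\cK^\omega,o)$.
\end{proof}

\subsection{The rigidity result}\label{ss:rig}

\begin{thm}\label{th:width}
Let $M$ be an $n$-dimensional $\Z_2$-homology sphere satisfying \eqref{H}, and let $1\le k\le n-1$. Then $W_k(M)\ge\omega_k$, with equality if and only if $M$ is isometric to $\S_1^n$.

Suppose moreover that $k\ge n/2$ and that $M$ is not isometric to $\S_1^n$. Then there is $\eps>0$ such that every continuous family of $k$-cycles on which $\lambda$ is nonzero, whatever its parameter space, contains a cycle of mass larger than $\omega_k+\eps$.
\end{thm}

\begin{proof}
The inequality follows from Corollary~\ref{cor:acyclic}. On $\S_1^n$, the sweepout by parallel round $k$-spheres gives equality.

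Assume that $M$ is not round. By continuity, the classes and the relation of Proposition~\ref{prop:product} extend to $H^*(\cZ^{\omega+\eps},0)$ for some $\eps>0$. Let $\Phi:(\S^{n-k},*)\to(\cZ^{\omega+\eps},0)$ be continuous. Since $0\le m-k<n-k$, we have
\[
\Phi^*u_m\in H^{m-k}(\S^{n-k},*)=0 .
\]
So $\Phi^*\lambda=0$, and $\Phi$ is not a sweepout. Thus $W_k(M)\ge\omega+\eps$.

If $k\ge n/2$, the sum in \eqref{eq:product} is empty, and $\lambda$ vanishes on $\cZ^{\omega+\eps}$.
\end{proof}

\subsection{Examples}

We end with three examples that show the role of the hypotheses.

\emph{The injectivity radius.} On $\S^{2j+1}$, shrink the fibres of the Hopf fibration. The curvature stays in $(0,4]$. The preimage of a fixed sweepout of $\mathbb{CP}^j$ by $(k-1)$-cycles is a sweepout whose mass tends to $0$. So all the widths tend to $0$.

\emph{The topology.} For $k\le n-2$, the product $\S_1^{k+1}\times\S_1^{n-k-1}$ satisfies \eqref{H}. Slicing the first factor by parallel spheres gives a family over $[-1,1]\times\S^{n-k-1}$ that vanishes on the boundary. Embed this parameter space in $\S^{n-k}$ and extend the family by $0$. This is a sweepout of maximal mass $\omega_k$.

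\emph{The base point.} For $k=1,3,7$, give the Hopf fibration $\S^{2k+1}\to\S^{k+1}$ its standard connection metric, with totally geodesic unit fibres and a base of large radius $t$. As $t\to\infty$, these metrics converge smoothly to $\S_1^k\times\R^{k+1}$.

If $k=1$, the curvature tends to $0$. If $k>1$, the vertical planes are critical points of $K$ with value $1$. In the limit they form its set of maxima, which is nondegenerate. So $K\le1$ for large $t$. A non-vertical geodesic projects to a curve of constant speed whose direction turns at a rate that tends to $0$. For large $t$ it cannot close up within length $2\pi$. So \eqref{H} holds, by Klingenberg's lemma.

The metric is not round, yet the fibres form a family of constant mass $\omega_k$ on which $\lambda\neq0$. Thus the second part of Theorem~\ref{th:width} fails when $(n,k)$ is $(3,1)$, $(7,3)$ or $(15,7)$. We do not classify the equality case for arbitrary parameter spaces when $k<n/2$.

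\appendix

\section{Almgren's class}\label{app}

We recall the gluing construction of \cite{Al1}; see \cite{Gu} for mod $2$ coefficients. Let $\zeta>0$ be small. Consider the simplicial complex whose simplices are the finite subsets of $\cZ^b$ of flat diameter at most $\zeta$.

By the isoperimetric inequality, one can attach to each $j$-simplex, $1\le j\le n-k$, a $(k+j)$-chain of small mass whose boundary is the sum of the chains attached to its faces. The chains attached to an $(n-k)$-cycle of the complex add up to an $n$-cycle of $M$, that is, to an element of $\Z_2$. This element vanishes on boundaries, and it does not depend on the choice of chains of small mass. Letting $\zeta\to0$, we obtain a \v Cech class $\lambda\in H^{n-k}(\cZ^b)$, compatible with changes of $b$. Evaluation of $\lambda$ on based maps from $\S^{n-k}$ is Almgren's isomorphism.

Let $X$ be a compact metric space. Let $\xi=\alpha\oplus\beta$ be a Euclidean vector bundle over $X$, where $\alpha$ and $\beta$ have ranks $k+1$ and $m-k$. Let $\varpi:S(\xi)\to X$ be the unit sphere bundle, and let $e:S(\xi)\to M$ be continuous, with continuous derivative along the fibres. For $v\in\beta_x$, define $S_v\subset S(\xi_x)$ as in \eqref{eq:Sv}, and set $\Psi(v)=e_\#S_v$. With $\Psi(\infty)=0$, this is a continuous family of cycles on the Thom space of $\beta$.

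\begin{lem}\label{lem:fibre}
Let $U$ be the Thom class of $\beta$ and $\mu$ the generator of $H^n(M)$. Then $\Psi^*\lambda=U\cdot\varpi_!e^*\mu$.
\end{lem}

\begin{proof}
Suppose first that $X$ is a finite complex and that $e$ is Lipschitz. By the Thom isomorphism, it suffices to evaluate both sides on the part of the Thom space that lies over an $(n-m)$-cycle $Z$ of $X$. Triangulate this part finely. The chain swept out by the cycles $\Psi(v)$ over a simplex has small mass, so these chains can be used in the gluing construction. The spheres $S_v$, $v\in\beta_x$, sweep out $S(\xi_x)$ exactly once. So the glued cycle is $e_\#(S(\xi)|_Z)$, and its class is $\langle\varpi_!e^*\mu,Z\rangle$.

In general, the bundles are pulled back from the nerve of a fine cover of $X$. On a fine enough nerve, a partition of unity gives a Lipschitz map whose pull-back is as close to $e$ as we wish, in the $C^1$ sense along the fibres. Both sides of the formula are natural, and they are unchanged by such a small perturbation of $e$.
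\end{proof}

\end{document}
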